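\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ba}{\mathcal N}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\bS}{\mathbf\Sigma^0}
\newcommand{\bP}{\mathbf\Pi^0}
\newcommand{\sub}{\subseteq}
\newcommand{\emb}{\sqsubseteq}
\DeclareMathOperator{\cl}{cl}
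\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}

\title[A finite basis at every Wadge level]{Embeddability on functions:\\ a finite basis at every Wadge level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We look for finite bases in the quasi-order of topological embeddability on Borel functions.

Our main result is a canonical Ramsey theorem that holds throughout the Wadge hierarchy. For every Wadge class $\Gamma$ of Borel sets there is a finite list of functions with the following property: given a Borel function $f$ and a Borel subset $A$ of its domain that is not in $\Gamma$, there is a compact set on which $A$ is still not in $\Gamma$ and $f$ is homeomorphic to a function of the list.

We deduce that for every such $\Gamma$ the Borel functions that are not $\Gamma$-measurable have a finite basis. So do those that fail to pull the $\bS_\xi$ sets back into $\Gamma$.
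\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A pair $(\sigma,\tau)$ \emph{embeds} a function $f$ in a function $g$ when $\sigma:\dom f\to\dom g$ and $\tau:\im f\to\im g$ are topological embeddings and $\tau\circ f=g\circ\sigma$. We then write $f\emb g$. A \emph{basis} for an upward closed class of functions is a subclass whose upward closure is the whole class. A finite basis thus characterizes the complementary class by finitely many forbidden functions.

The first bases of this kind were found by Solecki \cite{Sol}, and further ones by Pawlikowski and Sabok \cite{PS} and by Carroy and Miller \cite{CM1,CM2}. They concern $\sigma$-continuity and the first Baire class. Carroy, Pequignot and Vidny\'anszky \cite{CPV} showed that no well-quasi-ordering of all functions lies behind these results, since embeddability is already analytic complete on the continuous functions from the Cantor space to itself. In the last section of their article they ask which classes of functions have a finite basis, and they conjecture that the complement of each Baire class has one.

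We prove that the failure of measurability has a finite basis at every level of the Wadge hierarchy of Borel sets. Recall that a function is \emph{$\Gamma$-measurable} if the preimage of every open set is in $\Gamma$.

\begin{theorem}\label{intro1}
Let $\Gamma$ be any Wadge class of Borel sets. The class of Borel functions between separable metrizable spaces that are not $\Gamma$-measurable has a finite basis, consisting of functions with compact $0$-dimensional domains.
\end{theorem}

The case $\Gamma=\bS_1$ is in \cite{CPV}. The case $\Gamma=\bS_2$ is due to Carroy and Miller \cite{CM2}, who give an explicit basis and work with a finer notion of embedding. The case $\Gamma=\bS_{\alpha+1}$ is the conjecture of \cite{CPV}, for Borel functions on Polish spaces. These classes are very sparse among the Wadge classes. The theorem also applies to all the difference classes $D_\eta(\bS_\xi)$, to their duals, and to every Wadge class in between.

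Theorem~\ref{intro1} comes from a Ramsey theorem in which the function need not be related to the complicated set. It is classical that a Borel function on an uncountable Polish space is either constant or an embedding on some Cantor set. We show that finitely many canonical forms still suffice when the compact set has to retain the complexity of a given Borel set. This is our main result, proved in Section~\ref{sec:bases}.

\begin{theorem}\label{intro2}
Let $\Gamma$ be any Wadge class of Borel sets. There are finitely many Borel functions $g_1,\dots,g_n$ with compact $0$-dimensional domains, and Borel sets $C_i\sub\dom g_i$ not in $\Gamma$, with the following property. For every Borel function $f:X\to Y$ between separable metrizable spaces and every Borel set $A\sub X$ not in $\Gamma$, some $g_i$ embeds in $f$ by a pair $(\sigma,\tau)$ such that $\sigma^{-1}(A)=C_i$.
\end{theorem}

Here are two more consequences. The first covers all the classes of Jayne--Rogers type. The second says that every Borel Wadge degree has a finite Ramsey degree.

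\begin{corollary}\label{intro3}
Let $\Gamma$ be any Wadge class of Borel sets.
\begin{enumerate}
\item For $1\le\xi<\omega_1$, the Borel functions $f$ such that $f^{-1}(B)$ is not in $\Gamma$ for some $\bS_\xi$ set $B$ have a finite basis.
\item There is $d\in\omega$ such that, for every Borel set $A\sub X$ not in $\Gamma$ and every Borel coloring of $X$ with finitely many colors, there is a compact $M\sub X$ meeting at most $d$ colors in which $A\cap M$ is not in $\Gamma$.
\end{enumerate}
\end{corollary}

The proof has three parts. In Section~\ref{sec:trees} we describe each Wadge class by a well-founded tree that has only finitely many types of pairs of nodes. In Section~\ref{sec:patterns} we record the limit values of a function along this tree, and we use Ramsey arguments to make the coincidences between them depend only on types. In Section~\ref{sec:fusion} we show that this finite amount of information determines the function on a suitable compact set.

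Several ingredients have older sources. The normal form of Section~\ref{sec:terms} is a version of the arithmetic of degrees of Wadge \cite{Wad} and Duparc \cite{Dup}, which we derive from the descriptions of Louveau and Saint Raymond \cite{LSR88}. Detecting Wadge classes by iterated closures in Louveau's topologies \cite{Lou} is a known method, see \cite{Lec}. The plays of Section~\ref{sec:test} are modeled on Ash's systems \cite{Ash} and on the related methods of \cite{DSR,Mon}. The category argument that accompanies them is of the kind used by M\'atrai and in \cite{GLTZ}. The role of multiplicatively indecomposable ordinals in Ramsey theorems for well-founded trees appears in the work of Causey and Doebele \cite{CD}.

\section{Preliminaries}

\subsection{Wadge classes}

Our general reference is \cite{Kec}, and $\Ba$ denotes the Baire space. A \emph{Wadge class} is the family of all continuous preimages in $\Ba$ of a fixed Borel subset of $\Ba$. Its dual $\check\Gamma$ consists of the complements. We use Wadge's lemma, the well-foundedness of the Wadge order, and the fact that every self-dual Wadge class is $\Gamma\cap\check\Gamma$ for some non-self-dual $\Gamma$.

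A subset $A$ of a separable metrizable space $X$ is \emph{in $\Gamma$} if $h^{-1}(A)\in\Gamma$ for every continuous $h:\Ba\to X$. This is the usual notion when $X$ is Polish $0$-dimensional. By \cite{LSR87} it is also the usual notion when $X$ is Polish and $\Gamma=\bS_\xi$. We write $A^1$ for $A$ and $A^0$ for its complement.

Let $\Delta,\Delta'$ be families of subsets of $\Ba$ and $1\le\xi<\omega_1$. A set belongs to $\Delta+_\xi\Delta'$ if there are countably many (possibly no) pairwise disjoint $\bS_\xi$ sets $C_n$ such that it agrees with a member of $\Delta$ on each $C_n$, and with a member of $\Delta'$ outside $\bigcup_nC_n$. This is the operation $S_\xi$ of \cite{LSR88}. It is monotone and commutes with unions in its second argument. On nonempty families it contains both arguments and is associative. For one inclusion in the associative law, apply the reduction property of $\bS_\xi$ to the two families of pieces. For the other, intersect the inner pieces with the outer ones.

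Let $(\DD_\xi)_{1\le\xi<\omega_1}$ be the smallest decreasing sequence of collections such that each $\DD_\xi$ contains $\{\emptyset\}$ and $\{\Ba\}$, and contains $(\bigcup_{n\ge1}\Gamma_n)+_\xi\Gamma_0$ whenever it contains every $\Gamma_n$. By induction, the members of $\DD_\eta$ are closed under gluing along countable partitions into $\mathbf\Delta^0_\eta$ sets. In particular
\begin{equation}\label{eq:absorb}
\Gamma+_\xi\Gamma=\Gamma\qquad\text{for }\Gamma\in\DD_{\xi+1}.
\end{equation}

We rely on the following results of \cite{LSR88}; see also \cite[Section 5.1]{Lec} and \cite{DGHT}.

\begin{theorem}[Louveau--Saint Raymond]\label{LSR}\
\begin{enumerate}
\item The members of $\DD_1$ are exactly the non-self-dual Wadge classes.
\item For each of these classes $\Gamma$ there is a Borel set $C\sub2^\omega$, not in $\Gamma$, with the following property. If $E_0,E_1\sub\Ba$ are analytic and no set in $\Gamma$ contains $E_1$ and misses $E_0$, then some continuous $\varphi:2^\omega\to\Ba$ satisfies $\varphi(C^1)\sub E_1$ and $\varphi(C^0)\sub E_0$.
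\end{enumerate}
\end{theorem}

The second item is usually stated for disjoint sets. When $E_0$ meets $E_1$, a constant map does the job.

\subsection{Some effective topologies}

Effective notions are relative to a parameter, chosen so that the ordinals under discussion are recursive and the Borel objects under discussion are $\Delta^1_1$. The Gandy--Harrington topology is generated by the $\Sigma^1_1$ subsets of $\Ba$. The $\Sigma^1_1$ set $\XX=\{x\mid\omega_1^x=\omega_1^{CK}\}$ is dense and Polish for this topology. We call the nonempty $\Sigma^1_1$ subsets of $\XX$ \emph{basic}.

Let $\TT_0$ be the indiscrete topology on $\Ba$ and $\TT_1$ the usual one. For $\xi\ge2$, let $\TT_\xi$ be generated by the $\Sigma^1_1$ sets that are $\bP_{\xi'}$ for some $\xi'<\xi$. We write $\cl_\xi$ for the closure in $\TT_\xi$.

\begin{fact}[Louveau \cite{Lou}]\label{Louveau}
If $S$ is $\Sigma^1_1$ and $\xi\ge1$, then $\cl_\xi S$ is $\bP_\xi$, and it is $\Sigma^1_1$ uniformly in $\xi$ and in an index for $S$. Hence $\cl_\xi S$ is $\TT_\eta$-open whenever $0\le\xi<\eta$.
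\end{fact}

The uniformity follows from Louveau's separation theorem: $x\in\cl_\xi S$ if and only if $S$ meets every $\bS_\xi$ set with a $\Delta^1_1$ code that contains $x$.

\section{Trees}\label{sec:trees}

\subsection{Once upon a time in the Wadge hierarchy}\label{sec:terms}

The descriptions given by Theorem~\ref{LSR} are infinite. We first replace them by finite expressions with ordinal parameters.

An \emph{ideal of level $\xi$} is a nonempty countable union of members of $\DD_\xi$ that is closed under complements. Ideals are well-ordered by inclusion. By Wadge's lemma, a Wadge class that is not contained in an ideal contains it. Let $\one=\{\emptyset,\Ba\}$. For an ideal $B$ and a limit ordinal $\lambda$, set
\begin{align*}
B\cdot_\xi0&=\emptyset,& B\cdot_\xi(\alpha+1)&=B\cdot_\xi\alpha+_\xi B,\\
J^0_\lambda(B)&=B,& J_\lambda^{\alpha+1}(B)&=\bigcup_{\xi<\lambda}\big(J_\lambda^\alpha(B)+_\xi\one\big),
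\end{align*}
and take unions at limit stages.

\begin{definition}
The \emph{terms} and their \emph{levels} are defined as follows, all ordinals being countable and nonzero.
\begin{itemize}
\item $\one$ is a term of every level.
\item If $B_1,\dots,B_m$ are terms of level $\xi+1$, then $B_1\cdot_\xi\alpha_1+_\xi\dots+_\xi B_m\cdot_\xi\alpha_m$ is a term of every level $\le\xi$.
\item If $B$ is a term of limit level $\lambda$, then $J_\lambda^\alpha(B)$ is a term of every level $<\lambda$.
\end{itemize}
\end{definition}

A term of level $\xi$ denotes an ideal of level $\xi$, which we also call a term.

\begin{lemma}\label{unions}
A nonempty countable union of terms of level $\xi$ is a term of level $\xi$.
\end{lemma}

\begin{proof}
We start with two observations. First, if $B\subsetneq B'$ are ideals of level $\xi+1$, then $B'$ is a union of members of $\DD_{\xi+1}$ containing $B$. So $B\cdot_\xi\alpha+_\xi B'=B'$ by \eqref{eq:absorb}. It follows that every term of level $\xi$ has a \emph{normal form} $B_1\cdot_\xi\alpha_1+_\xi\dots+_\xi B_m\cdot_\xi\alpha_m$ with $B_1\supsetneq\dots\supsetneq B_m$. It also follows that a lexicographically smaller normal form denotes a smaller or equal ideal.

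Second, for a term $P$ let $P^{[\eta]}$ be the union of the members of $\DD_\eta$ contained in $P$. Suppose that $P$ does not have level $\eta$, and let $B$ be its largest immediate subterm. By \eqref{eq:absorb}, a class in $\DD_\eta$ that is not contained in $B$ contains $P$, and so it is not contained in $P$. Thus $P^{[\eta]}=B^{[\eta]}$. By induction, $P^{[\eta]}$ is always a term of level $\eta$, and it equals $\one$ for large $\eta$.

Now let $\Delta$ be the union of a strictly increasing sequence $(P_n)_n$ of terms of level $\xi$. We argue by induction on $\Delta$, for all $\xi$ at once. Let $\eta$ be least such that $(P_n^{[\eta]})_n$ is eventually constant. Then $\eta>\xi$, and we may assume that $P_n^{[\eta]}=B$ for all $n$. By minimality of $\eta$,
\begin{equation}\label{eq:star}
\text{for $\xi'<\eta$, each $P_n$ is contained in some $\Gamma\in\DD_{\xi'}$ with $\Gamma\sub\Delta$.}
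\end{equation}

Suppose that $\eta=\mu+1$. By \eqref{eq:star} we may replace $P_n$ by $P_n^{[\mu]}$ and pass to a strictly increasing subsequence. The normal forms at level $\mu$ increase lexicographically, and all begin with a multiple of $B$. There is a first summand that is not eventually constant, because ideals are well-ordered. Along a subsequence, the normal forms therefore begin with $\Delta_0+_\mu B'_n\cdot_\mu\alpha_n$, where $\Delta_0$ is fixed and one of two cases occurs. If $B'_n=B'$ is constant and $(\alpha_n)_n$ increases strictly, then $\Delta=\Delta_0+_\mu B'\cdot_\mu\sup_n\alpha_n$. If $(B'_n)_n$ increases strictly, then $\Delta=\Delta_0+_\mu\bigcup_nB'_n$. In that case $\bigcup_nB'_n\sub B\subsetneq\Delta$ is a term of level $\eta$ by the induction hypothesis.

Suppose that $\eta$ is a limit, and write $J^\alpha$ for $J^\alpha_\eta(B)$. We check by induction that every term $P$ with $P^{[\eta]}\sub B$ is contained in some $J^\alpha$. This is clear if $P$ has level $\eta$ or has the form $J^\beta_\eta(B')$. Otherwise $P$ is built from its immediate subterms by operations $+_{\xi'}$ with $\xi'$ below some $\mu<\eta$. If $J^\alpha$ contains these subterms, then $P\sub J^\alpha+_\mu\{\emptyset\}\sub J^{\alpha+1}$ by \eqref{eq:absorb}.

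Let $\alpha$ be least such that $\Delta\sub J^\alpha$. If $\beta<\alpha$, then $J^\beta$ is contained in some $P_n$, so $J^{\beta+1}\sub\Delta$ by \eqref{eq:star} and \eqref{eq:absorb}. Hence $\Delta=J^\alpha$.
\end{proof}

Define the collections $\GG_\xi$ of \emph{good} classes inductively. Each $\GG_\xi$ contains $\{\emptyset\}$ and $\{\Ba\}$. It contains $\Delta+_\eta\Gamma_0$ whenever $\eta\ge\xi$, $\Delta$ is a term of level $\eta$ and $\Gamma_0\in\GG_{\eta+1}$. Notice that $\GG_\xi\sub\DD_\xi$, and that $\Gamma\cup\check\Gamma$ is a term of level $\xi$ for every $\Gamma\in\GG_\xi$.

\begin{proposition}\label{good}
Every non-self-dual Wadge class is good.
\end{proposition}

\begin{proof}
We show by induction on the construction of $\Gamma\in\DD_\xi$ that $\Lambda+_\xi\Gamma\in\GG_\xi$ for every countable, possibly empty, union $\Lambda$ of members of $\GG_\xi$. We write $+$ for $+_\xi$. If $\Gamma=(\bigcup_n\Gamma_n)+\Gamma_0$, then $\Lambda+\Gamma=\big(\bigcup_n(\Lambda+\Gamma_n)\big)+\Gamma_0$ and we apply the induction hypothesis twice.

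In the remaining cases $\Gamma\in\GG_{\xi+1}$, either trivially or by the induction hypothesis, and we may assume $\Lambda\neq\emptyset$. If $\Lambda$ is closed under complements, then it is a term by Lemma~\ref{unions} and we are done. If not, then $\Lambda$ itself belongs to $\GG_\xi$ by Wadge's lemma. So $\Lambda=\Delta+\Gamma'$, where $\Gamma'\in\GG_{\xi+1}$ and $\Delta$ is empty or a term of level $\xi$. If $\Gamma$ and $\Gamma'$ are comparable, then $\Gamma'+\Gamma$ is the larger of the two and $\Lambda+\Gamma$ is good. Otherwise $\Gamma'=\check\Gamma$. Since $\Gamma=\Gamma+\Gamma$, we then have $\Lambda+\Gamma=(\Delta+(\Gamma\cup\check\Gamma))+\Gamma$, which is good.
\end{proof}

\subsection{From terms to trees}

A \emph{shape} is a finite expression built by the three rules below. It denotes a countable well-founded partial order together with an upward closed chain, its \emph{spine}.
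\begin{itemize}
\item The \emph{leaf} $\bullet$ denotes a single node, which is its own spine.
\item The \emph{stack} $Q[P_1,\dots,P_m]$ is the disjoint union of $Q,P_1,\dots,P_m$, with every node of every $P_i$ placed below the spine of $Q$. Its spine is the union of the spines of $Q$ and $P_1$.
\item Call a countable ordinal \emph{primitive} if it has the form $\omega^{\omega^\delta}$. For primitive $\alpha$, the \emph{power} $P^\alpha$ consists of $\alpha$ copies of $P$, each placed below the spines of the later ones. Its spine is the union of their spines.
\end{itemize}
The \emph{sort} of a node is the leaf of the expression that it comes from. The \emph{type} of a pair of nodes consists of their sorts and, if they lie in different copies of some power, of the outermost such power and the order of the two copies. The type of a tuple is the list of the types of its pairs. A shape has finitely many types of tuples of each length, and the order between two nodes depends only on their type.

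\begin{definition}
A \emph{regular tree} is a shape with the following data, depending only on sorts and types.
\begin{itemize}
\item Each node $\beta$ has a label $\lab\beta\in\{0,1\}$ and a set of \emph{caps}. This set is either $\{\infty\}$, or a final segment of a countable limit ordinal $\lambda(\beta)$ that omits $0$. In the second case we say that $\beta$ is \emph{capped}.
\item Each pair $\gamma<\beta$ has a \emph{level} $\ell(\beta,\gamma)$ with $1\le\ell(\beta,\gamma)<\omega_1$. If $\delta<\gamma<\beta$, then $\ell(\beta,\delta)=\min(\ell(\beta,\gamma),\ell(\gamma,\delta))$.
\item Let $\gamma<\beta$. If $\beta$ is capped, then $\ell(\beta,\gamma)\le\lambda(\beta)$. If $\gamma$ is capped, then $\min(\kappa,\ell(\beta,\gamma))<\lambda(\gamma)$ for every cap $\kappa$ of $\beta$.
\end{itemize}
A \emph{state} is a node together with one of its caps. There is an \emph{edge} $(\beta,\kappa)\to_\eta(\gamma,\kappa')$, of level $\eta$, when $\gamma<\beta$ and $\eta=\min(\kappa,\ell(\beta,\gamma))<\kappa'$.
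\end{definition}

Capped nodes correspond to the operation $J_\lambda$. They do not occur for classes of finite Borel rank.

Let $A,Z\sub\Ba$. A \emph{resolution of $A$ on $Z$} assigns to each state $w$ a set $F_w$, and $\bP_\eta$ sets $H_{w,\eta}\supseteq F_w$, in such a way that
\[
F_v\supseteq Z\cap A^{\lab v}\cap\bigcap_{v\to_\eta w}H_{w,\eta}\qquad\text{for every state $v$.}
\]
We say that $v$ \emph{represents} a class $\Gamma$ if for all $A$ and $Z$ the following are equivalent: $A$ has a resolution on $Z$ with $F_v=\emptyset$; $A$ agrees on $Z$ with a member of $\Gamma$. This makes sense in any graph with labels and levels, and only the states reachable from $v$ matter. A state without outgoing edges represents $\{\emptyset\}$ or $\{\Ba\}$, according to its label.

\begin{lemma}\label{stack}
Suppose that the states reachable from $v$ are partitioned into $\mathcal U\ni v$ and $\mathcal L$, with no edge from $\mathcal L$ to $\mathcal U$. Suppose that edges have level $>\xi$ within $\mathcal U$, level $\ge\xi$ within $\mathcal L$ and level $\xi$ from $\mathcal U$ to $\mathcal L$, and that $v$ has an edge to every state in $\mathcal L$. If $v$ represents $\Gamma$ in the graph $\mathcal U$ and each $w\in\mathcal L$ represents $\Gamma_w$, then $v$ represents $(\bigcup_w\Gamma_w)+_\xi\Gamma$.
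\end{lemma}

\begin{proof}
Take a resolution of $A$ on $Z$ with $F_v=\emptyset$, and let $C_w=\Ba\setminus H_{w,\xi}$ for $w\in\mathcal L$. Intersecting the sets $F$ with $C_w$ shows that $A$ agrees on $Z\cap C_w$ with a member of $\Gamma_w$. On $Z\setminus\bigcup_wC_w$ we have a resolution for the graph $\mathcal U$, so there $A$ agrees with a member of $\Gamma$. It remains to make the sets $C_w$ disjoint by reduction.

Conversely, let $C_n$ be $\bS_\xi$ sets with union $C$. Suppose that $A$ agrees with a member of $\Gamma_{w_n}$ on $Z\cap C_n$, and with a member of $\Gamma$ on $Z\setminus C$. For each $n$ take a resolution for $\mathcal L$ on $Z\cap C_n$ with $F_{w_n}=H_{w_n,\xi}=\emptyset$, and add $\Ba\setminus C_n$ to all of its sets. The intersection of these families is a resolution for $\mathcal L$ on $Z$ in which $\bigcap_wH_{w,\xi}$ misses $C$. Next take a resolution for $\mathcal U$ on $Z\setminus C$ with $F_v=\emptyset$, and add $C$ to all of its sets except $F_v$. By the assumptions on levels, the sets $H$ used along edges stay in the required classes. Together the two families form a resolution on $Z$.
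\end{proof}

\begin{proposition}\label{tree}
Every non-self-dual Wadge class is represented by the top of a regular tree, and this top is not capped.
\end{proposition}

\begin{proof}
Write the class as a good class, using Proposition~\ref{good}. Only finitely many ordinals occur as subscripts in this expression. For a limit $\lambda$, we use as caps the nonzero ordinals below $\lambda$ that exceed all the subscripts below $\lambda$.

We attach to each term in the expression a \emph{forest}, that is, a finite list of regular trees. Every state will represent a class contained in the term, and the term will be the union of the classes represented on the spines. The forest of $\one$ consists of two leaves, labeled $0$ and $1$.

For a sum at level $\xi$, write each coefficient as a finite sum of powers of $\omega$ and add one summand at a time. Let $\mathfrak F$ be the forest of the part $\Delta$ already built, and let $Q_1,\dots,Q_m$ be the forest of $B$. Every newly comparable pair receives the level $\xi$.
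\begin{itemize}
\item For $\Delta+_\xi B$ take $Q_1[\mathfrak F],\dots,Q_m[\mathfrak F]$, omitting the stack if $\mathfrak F$ is empty. Lemma~\ref{stack}, applied to the states on the spine of each $Q_i$, shows that this works.
\item For $\Delta+_\xi B\cdot_\xi\omega^\gamma$ with $\gamma\ge1$, write $\omega^\gamma$ as a product $\alpha_1\cdots\alpha_r$ of primitive ordinals. Let $R=Q_m[\cdots[Q_2[Q_1]]\cdots]$ and take the single tree $(\cdots(R^{\alpha_1})\cdots)^{\alpha_r}[\mathfrak F]$. Let $\Delta_a$ be the union of the classes represented in $\mathfrak F$ and in the first $a$ copies of $R$. By Lemma~\ref{stack} and induction on $a$,
\[
\Delta+_\xi B\cdot_\xi a\ \sub\ \Delta_a\ \sub\ \Delta+_\xi B\cdot_\xi(m\cdot a).
\]
Moreover $\Delta_a$ is contained in the class of any state on the spine of the next copy. We conclude because $m\cdot\omega^\gamma=\omega^\gamma$.
\end{itemize}

For $J^\alpha_\lambda(B)$, start from the forest of $B$ and use the same two constructions. Now $Q_1,Q_2$ are capped leaves with labels $0,1$ and bound $\lambda$, and newly comparable pairs receive the level $\lambda$. To a new state $v$ with cap $\kappa$ we apply Lemma~\ref{stack} with $\mathcal U=\{v\}$ and $\xi=\kappa$. Let $\Delta$ be the union of the classes represented below its node. By induction, the states with caps above $\kappa$ already give all of $\Delta$. So $v$ represents $\Delta+_\kappa\{\emptyset\}$ or $\Delta+_\kappa\{\Ba\}$. These classes increase with $\kappa$, which keeps the induction going, and we conclude as above.

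Finally, for a good class $\Delta+_\eta\Gamma_0$, stack the tree of $\Gamma_0$ on the forest of $\Delta$ at level $\eta$ and apply Lemma~\ref{stack} once more.
\end{proof}

\subsection{One test for each class}\label{sec:test}

Until the end of Section~\ref{sec:fusion} we fix a non-self-dual Wadge class $\Gamma$, a tree $T$ given by Proposition~\ref{tree}, and a set $C\sub2^\omega$ given by Theorem~\ref{LSR}.

A \emph{play} is a sequence of moves. Each finite play $p$ has a state and a finite set of \emph{links} $(\xi,s)$, where $\xi\ge1$ and $s$ is a proper initial segment of $p$. The empty play has the top state and no links. A play $p$ can be extended by three kinds of moves.
\begin{itemize}
\item \emph{Stay.} The state and the links do not change.
\item \emph{Descend} along an edge of level $\eta$ that starts at the state of $p$, choosing a finite set $L\sub[1,\eta)$. The new state is the end of the edge. The new links are the $(\xi,p)$ for $\xi\in L$.
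\item \emph{Go back} along a link $(\eta,s)$ of $p$, choosing a finite set $L\sub[1,\eta)$. The new state is that of $s$. The new links are those of $s$ together with the $(\xi,p)$ for $\xi\in L$.
\end{itemize}
A play \emph{refines} $s$ if it is $s$ followed by a stay, or if its last move goes back along a link $(\eta,s)$. It then extends $s$ and has the state and all the links of $s$. A \emph{chain} is an infinite sequence of finite plays, each refining the previous one. Its label is the label of their common state, and its union is an infinite play. There are countably many moves, so we view infinite plays as elements of $\Ba$.

\begin{proposition}\label{test}
There is a continuous map $\varphi$ from $2^\omega$ to the infinite plays such that, for $z\in C^i$, the play $\varphi(z)$ is the union of a chain with label $i$.
\end{proposition}

\begin{proof}
The chains starting at $p$ are the branches of a countable pruned tree, so they form a nonempty Polish space. Write $p\Vdash H$ if comeagerly many of them have their union in the Borel set $H$. This relation passes to refinements.

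We claim that if $H$ is $\bP_\eta$, $(\eta,s)$ is a link of $p$ and $s\Vdash H$, then $p\Vdash H$. We use induction on $\eta$. Suppose that $p\not\Vdash H$. If $\eta=1$, some iterated refinement $p_1$ of $p$ has no extension in $H$. Going back from $p_1$ along $(\eta,s)$ gives a refinement of $s$ with no extension in $H$, a contradiction. If $\eta>1$, there are $\xi<\eta$, a $\bP_\xi$ set $H'$ disjoint from $H$, and an iterated refinement $p_1$ of $p$ with $p_1\Vdash H'$. Go back from $p_1$ along $(\eta,s)$ with $L=\{\xi\}$, obtaining $p_2$. Then $p_2\Vdash H$ since $p_2$ refines $s$, while $p_2\Vdash H'$ by the induction hypothesis. This proves the claim.

Replacing the move back by a descent in this argument gives the following. Suppose that $v\to_\eta w$, that $H$ is $\bP_\eta$, and that $s\Vdash H$ for all $s$ with state $w$. Then $p\Vdash H$ for all $p$ with state $v$.

Let $E_i$ be the analytic set of unions of chains with label $i$. Suppose that $D\in\Gamma$ contains $E_1$ and misses $E_0$. Take a resolution of $D$ on $\Ba$ that is empty at the top. We may assume that the defining inclusions are equalities, so its sets are Borel. By the previous paragraph and induction on $v$, we have $p\Vdash F_v$ for all $p$ with state $v$. This is absurd for the empty play. So Theorem~\ref{LSR} provides $\varphi$.
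\end{proof}

\section{Patterns}\label{sec:patterns}

Fix $k\ge1$ and a countable ordinal $\Theta>1$ above all the levels $\ell(\beta,\gamma)$ and bounds $\lambda(\beta)$ of $T$. Fix also a finite set $K\sub\Theta+1$ that contains $0$, $1$, $\Theta$, these levels and bounds, and the predecessors of the successor levels. Using Cantor normal forms, we enlarge $K$ so that consecutive elements $\mu<\lambda$ always satisfy $\lambda=\mu+\omega^\delta$ for some $\delta$. The \emph{bands} are the singletons of elements of $K$ and the nonempty open intervals between consecutive elements of $K$. Let $\YY$ be the compact metric space $[0,1]^\omega\sqcup(\Theta+1)$. All of this depends only on $\Gamma$.

Now let $A\sub\Ba$ be a Borel set not in $\Gamma$, and let $q_1,\dots,q_k:\Ba\to[0,1]^\omega$ be Borel. Define
\[
F_v=A^{\lab v}\cap\bigcap_{v\to_\eta w}\cl_\eta F_w .
\]
By Fact~\ref{Louveau} and effective transfinite recursion, these sets are $\Sigma^1_1$. Together with their closures they form a resolution of $A$, so the set at the top is nonempty.

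From now on we work inside $\XX$ and replace each $F_v$ by its trace, which is dense in it. Topological notions without a prefix refer to the Gandy--Harrington topology, and open sets are nonempty. The functions $q_m$ are continuous on $\XX$.

\subsection{There and back again}

A \emph{map} on an open set $O$ is a continuous function from a dense $G_\delta$ subset of $O$ to $\YY$. We identify maps that agree on a dense set. Two maps are \emph{separated} if their ranges have disjoint closures. A family with finitely many distinct members is treated as a single map into a finite power of $\YY$.

For $\xi<\Theta$, let $G_\xi(f)$ be the closure of the graph of $f$ in $(\XX,\TT_\xi)\times\YY$. Its sections $G_\xi(f)_x$ are compact, and they are nonempty exactly when $x\in\cl_\xi O$. A \emph{$\xi$-return} of $f$ is a map, on any open set, whose graph is contained in $G_\xi(f)$. We use the following facts without mention.
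\begin{itemize}
\item An $\eta$-return is a $\xi$-return for all $\xi\le\eta$. A $\xi$-return of a $\xi$-return of $f$ is a $\xi$-return of $f$.
\item A return takes its values in the closure of the range of $f$. In a return of a family, equal members have equal returns.
\item $f$ has a $\xi$-return on every open subset of $\cl_\xi O$. Every $\xi$-return of a subfamily extends to a $\xi$-return of the whole family.
\end{itemize}
The last item holds because a Borel set with compact sections has a Borel uniformization, which is continuous on a dense $G_\delta$ set.

We say that $f$ is \emph{$\xi$-continuous} if $G_\xi(f)_x=\{f(x)\}$ for comeagerly many $x\in O$. In this case $f$ is its own only $\xi$-return on subsets of $O$. The \emph{threshold} $\zeta(f)$ is the least such $\xi$, or $\Theta$ if there is none. So $\zeta(f)=0$ means that $f$ is constant. A map is \emph{uniform} if all its restrictions to open sets have the same threshold.

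A family of maps on $O$ is \emph{tidy} if it has finitely many distinct members, these are uniform, and any two of them are equal or separated. Every finite family is tidy on some open subset.

\begin{lemma}\label{room}
Let $f$ be a uniform map on $O$ with threshold $\zeta$, and let $\bar f$ be an $\eta$-return of $f$ on $U$, where $\eta>\zeta$. Then $\bar f$ is uniform with threshold $\zeta$. Moreover, every $\zeta$-return of $\bar f$ on an open subset of $O$ is a restriction of $f$.
\end{lemma}

\begin{proof}
We have $G_\zeta(\bar f)\sub G_\zeta(f)$, which gives the last assertion. If $U_1\sub U$ is basic, then $\cl_\zeta U_1$ is $\TT_\eta$-open and meets $\cl_\eta O$. So $O_1=O\cap\cl_\zeta U_1$ is nonempty and open.

For $\varepsilon>0$, the set of $x$ such that $G_\zeta(f)_x$ has diameter at least $\varepsilon$ is $\TT_\zeta$-closed. If it contained some $U_1$ it would contain $O_1$, against the $\zeta$-continuity of $f$. So it is nowhere dense in $U$, and $\bar f$ is $\zeta$-continuous. This argument did not use uniformity.

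Suppose that $\bar f|_{U_1}$ is $\xi$-continuous for some $\xi<\zeta$. For comeagerly many $x\in O_1$ we have $\emptyset\ne G_\zeta(\bar f|_{U_1})_x\sub\{f(x)\}$. So $f|_{O_1}$ is a $\zeta$-return of $\bar f|_{U_1}$. By the previous paragraph it is $\xi$-continuous, which contradicts uniformity.
\end{proof}

\begin{lemma}\label{split}
Let $(f_i)_i$ be a finite family of maps on $O$, and let $(g_j)_j$ be a finite family of uniform maps on $U\sub\cl_\xi O$. On some open subset of $U$ there is a $\xi$-return $(\bar f_i)_i$ such that, for all $i$ and $j$, the maps $\bar f_i$ and $g_j$ are equal or separated, and they are separated if $\zeta(g_j)>\xi$.
\end{lemma}

\begin{proof}
Suppose that $\zeta(g_j)>\xi$. If $G_\xi(f_i)_x=\{g_j(x)\}$ held for comeagerly many $x\in U$, then $G_\xi(g_j)\sub G_\xi(f_i)$ and $g_j$ would be $\xi$-continuous. So there are open sets $V,V'\sub\YY$ with disjoint closures such that $\cl_\xi(f_i^{-1}V)\cap g_j^{-1}V'$ is nonmeager. We can therefore shrink $O$ and $U$, keeping $U\sub\cl_\xi O$, so that $f_i$ and $g_j$ become separated. Do this for each such pair in turn. Then take any $\xi$-return and shrink $U$ once more.
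\end{proof}

We record the case where the two families coincide.

\begin{corollary}\label{prepare}
Let $(f_i)_i$ be tidy on $U$. On some open subset of $U$ it has a $\xi$-return $(g_i)_i$ such that $g_i=f_i$ if $\zeta(f_i)\le\xi$, and $g_i$ is separated from all the maps $f_{i'}$ otherwise.
\end{corollary}

\subsection{Cells}

Consider a regular tree with a top $\top$. An \emph{index} is a pair $j=(\gamma,m)$, where $\gamma$ is a node and $1\le m\le2k$. We call $m$ its \emph{coordinate}, we say that $j$ is \emph{ordinal} if $m>k$, and we write $j\le\beta$ if $\gamma\le\beta$. A \emph{register} is a pair $(\beta,j)$ with $j\le\beta$. It is \emph{diagonal} if $\gamma=\beta$, and \emph{marked} if it is diagonal or $\beta=\top$.

The register $(\beta,(\gamma,m))$ is meant to hold a limit of values of $q_m$, taken at points of node $\gamma$ that approach a point of node $\beta$. The coordinate $k+m$ does the same for the threshold of $q_m$.

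\begin{definition}
A \emph{pattern} assigns a band $\chi(\beta,j)$ to each register. It also specifies an equivalence relation $\approx$ on a set of registers, which are called \emph{live}. We require that marked registers be live, that each class contain a marked register, and that
\begin{equation}\label{eq:A}
\gamma\le\beta\text{ and }(\beta,j')\approx(\gamma,j)\quad\text{imply}\quad(\beta,j)\approx(\gamma,j).
\end{equation}
The pattern is \emph{regular} if the following two conditions hold.
\begin{itemize}
\item The band $\chi(\beta,j)$, and the truth of $(\beta,j)\approx\rho$ for marked $\rho$, depend only on the coordinates and on the type of the tuple of nodes involved.
\item $(\top,j)\approx(\top,j')$ whenever $j$ and $j'$ have the same sort and coordinate.
\end{itemize}
\end{definition}

A regular tree carries only finitely many regular patterns.

\begin{definition}
Let $\pi$ be a pattern. By recursion on $\beta$, a \emph{$\pi$-cell at $\beta$} consists of an open set $U\sub A^{\lab\beta}$, a cap $\kappa$ of $\beta$ and a tidy family $r=(r_j)_{j\le\beta}$ on $U$ with the following properties.
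\begin{enumerate}
\item[(C1)] For $m\le k$, $r_{(\beta,m)}=q_m|_U$ and $r_{(\beta,k+m)}$ is constant with value $\zeta(q_m|_U)$. If $j$ is ordinal, then $r_j$ is constant with value in $\chi(\beta,j)$. Otherwise $\zeta(r_j)\in\chi(\beta,j)$.
\item[(C2)] If $(\beta,j)$ is live, then $r_j=r_{j'}$ if and only if $(\beta,j)\approx(\beta,j')$.
\item[(C3)] Let $\gamma<\beta$, $\xi<\min(\kappa,\ell(\beta,\gamma))$ and $\varepsilon>0$. Let $U'\sub U$ be open and let $W\supseteq U'$ be $\TT_1$-open. Then there are a $\pi$-cell $(U^*,\kappa^*,r^*)$ at $\gamma$, with $U^*\sub W$ and $\kappa^*$ as large a cap as we wish, and a $\xi$-return $\bar r$ of $r|_{U'}$ on $U^*$, such that for all $j\le\gamma$:
\begin{enumerate}
\item[(a)] the values of $r^*_j$ are within $\varepsilon$ of $r_j(U')$;
\item[(b)] if $(\beta,j)\approx(\gamma,j)$, then $\zeta(r^*_j)\le\zeta(r_j)$, with equality if $\zeta(r_j)\notin K$;
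\item[(c)] if $(\beta,j)\approx(\gamma,j)$ and $\zeta(r_j)\le\xi$, then $\bar r_j=r^*_j$; in every other case where $(\beta,j)$ or $(\gamma,j)$ is live, $\bar r_j$ and $r^*_j$ are separated.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{remark}\label{pullback}
The restriction of a cell to an open subset is a cell. Cells can also be pulled back. Let $\iota$ embed the nodes $\le\gamma$ into a tree with a pattern $\pi'$, preserving labels, caps, levels and bands. Suppose that for every $\pi$-live register $\rho$ at these nodes, $\iota\rho$ is $\pi'$-live, and that $\rho\approx\rho'$ holds exactly when $\iota\rho\approx\iota\rho'$. Then, by induction on $\gamma$, a $\pi'$-cell at $\iota\gamma$ becomes a $\pi$-cell at $\gamma$ when it is reindexed along $\iota$.
\end{remark}

\subsection{Finitely many patterns suffice}

Here is the Ramsey-theoretic part of the argument. We agree that $\infty+1=\infty$.

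\begin{proposition}\label{cells}
Let $\top$ be any node of $T$, and suppose that the nodes $\le\top$ have been presented as a regular tree. Let $\kappa$ be a cap of $\top$. Then every open subset of $F_{(\top,\kappa+1)}$ contains a cell at $\top$, with cap $\kappa$, for some regular pattern on this tree.
\end{proposition}

\begin{proof}
We use induction on $\top$, for all presentations at once.

\medskip\noindent\emph{Step 1: components.}
Removing $\top$ leaves finitely many pairwise incomparable regular trees, which we call components. Indeed, the components of $\bullet[P_1,\dots,P_m]$ are the $P_i$. If $R_1,\dots,R_l$ are those of $Q$, with $R_1$ containing the rest of the spine, then those of $Q[P_1,\dots,P_m]$ are $R_1[P_1,\dots,P_m],R_2,\dots,R_l$.

Let $P$ be a component. If $P$ has a top, we call it $\beta_n$ and put $P_n=P_n^+=P$ for every $n\geq 1$. Otherwise, passing repeatedly to the upper part of a stack leads to a power $R^\alpha$ whose spine lies above the rest of $P$. We write $\alpha=\sup_n\alpha_n$ in one of three ways:
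\begin{enumerate}
\item[(i)] $\alpha=\omega$ and $\alpha_n=n$;
\item[(ii)] $\alpha=\nu^\omega$ with $\nu$ primitive, and $\alpha_n=\nu^n$;
\item[(iii)] $(\alpha_n)_n$ is a strictly increasing sequence of primitive ordinals.
\end{enumerate}
Let $P_n$ be obtained from $P$ by keeping only the first $\alpha_n$ copies of $R$. We present it by replacing $R^\alpha$ with a stack of $n$ copies of $R$, with an $n$ times iterated $\nu$-th power of $R$, or with $R^{\alpha_n}$ respectively. Types in $P_n$ refine types in $P$. Let $\beta_n$ be the least node on the spine of the next copy of $R$. The nodes $\le\beta_n$ then form the regular tree $P_n^+=\bullet[P_n]$.

The level $\ell=\ell(\top,\beta_n)$ does not depend on $n$. Put $\eta=\min(\kappa+1,\ell)$.

\medskip\noindent\emph{Step 2: the family $r$.}
Fix a nondecreasing cofinal sequence $(\kappa_n)_n$ in the caps of the nodes $\beta_n$. An \emph{$n$-approximation} consists of a cell $(U^c,\kappa^c,r^c)$ and a function $y$, as follows. The cell is at the top of $P_N^+$ for some $N\ge n$, its pattern is regular, and $\kappa^c\ge\kappa_n$. The function $y$ assigns a point $y_j\in\YY$ to each index $j$ of $P$, depending only on its coordinate and its sort in $P$. For each index $j$ of $P_N$, the values of $r^c_j$ are within $1/n$ of $y_j$.

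For large $N$ and large caps $\kappa'$, the domains of $n$-approximations are dense in $F_{(\beta_N,\kappa'+1)}$. To see this, take a cell given by the induction hypothesis and shrink it until its maps have small ranges. Except in case (i), the sorts of $P_N$ are those of $P$, and regularity finishes the argument. In case (i), the compactness of $\YY$ lets us select $n$ of the $N$ copies on which corresponding maps are close. We then pull the cell back to $P_n^+$ by Remark~\ref{pullback}.

Let $E_n$ be the closure of the set of pairs $(x,y)$ such that $x\in U^c$ for some $n$-approximation with function $y$. Here we use $\TT_\eta$ on the first factor. The sets $E_n$ decrease, and every $x\in F_{(\top,\kappa+1)}$ has a nonempty compact section in each of them. On the given open set, choose a family of maps $(r_j)$, indexed by the indices of $P$, whose graph lies in $\bigcap_nE_n$.

Do this for every component and put $r_{(\top,m)}=q_m$ for $m\le k$. Shrink to an open set $U$ on which the family is tidy and the maps with ordinal indices are constant. Finally define $r_{(\top,k+m)}$ as in (C1).

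\medskip\noindent\emph{Step 3: requests and answers.}
Fix a component $P$. A \emph{request} consists of an open set $U'\sub U$, a $\TT_1$-open set $W\supseteq U'$, an integer $n$, a real $\varepsilon>0$ and an ordinal $\xi<\eta$. We require $3\varepsilon$ to be less than the distance between the ranges of any two distinct maps $r_j$. If $\eta$ is a successor we require $\xi=\eta-1$. If $\eta$ is a limit we require $\xi$ to exceed every threshold $\zeta(r_j)$ that is below $\eta$.

An \emph{answer} consists of the cell $(U^c,\kappa^c,r^c)$ of an $n$-approximation and a $\xi$-return $\bar r$ of $r|_{U'}$ on $U^c$. We require that $U^c\sub W$, that the values of $r^c_j$ be within $\varepsilon$ of $r_j(U')$ for every index $j$ of $P_N$, and that $\bar r$ and $r^c$ satisfy the conclusion of Lemma~\ref{split}.

Every request has answers with $N$ arbitrarily large. Indeed, take $x$ in a basic set $U_1\sub U'$ with $(x,r(x))\in\bigcap_nE_n$. The set $W\cap\cl_\xi U_1$ is a $\TT_\eta$-neighborhood of $x$. So it meets arbitrarily good approximations whose function $y$ is arbitrarily close to $r(x)$. Restrict one of them to this set and apply Lemma~\ref{split}.

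Given an answer, call an index $j$ of $P_N$ \emph{rigid} if $\zeta(r_j)<\min(\kappa,\ell)$ and $\bar r_j=r^c_j$. For rigid $j$,
\begin{equation}\label{eq:rigid}
\zeta(r^c_j)\le\zeta(r_j),\text{ with equality if }\zeta(r_j)\notin K.
\end{equation}
If $\zeta(r_j)<\xi$, this follows from Lemma~\ref{room}. Otherwise $\zeta(r_j)=\xi=\ell-1\in K$, and it follows from Lemma~\ref{split}.

We extend the relation $\approx$ of the answering cell by declaring $(\top,j)\approx(\top,j')$ when $r_j=r_{j'}$, and $(\top,j)\approx(\beta_N,j)$ when $j$ is rigid. If $r^c_j=r^c_{j'}$, then $r_j=r_{j'}$ by the choice of $\varepsilon$, so $j$ is rigid if and only if $j'$ is. Conversely, if $j$ and $j'$ are rigid and $r_j=r_{j'}$, then $r^c_j=r^c_{j'}$. Hence the generated equivalence relation merges no two old classes and no two classes at $\top$. It satisfies \eqref{eq:A}, and for $j\le\gamma\in P_N$,
\begin{equation}\label{eq:through}
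(\top,j)\approx(\gamma,j)\iff j\text{ is rigid and }(\beta_N,j)\approx(\gamma,j).
\end{equation}

\medskip\noindent\emph{Step 4: tables.}
A \emph{statement} has the form ``$\chi(\beta,j)=b$'' or ``$(\beta,j)\approx\rho$'', where $\beta\in P$ and $\rho$ is either a diagonal register in $P$ or a register at $\top$. A register at $\top$ matters only through its sort and coordinate. A \emph{table} assigns truth values to statements, depending only on bands, coordinates, sorts and types in $P$. There are finitely many tables.

An answer \emph{displays} a table up to $n$ if there is an embedding $\iota:P_n\to P_N$ along which all statements about $P_n$ have the tabulated values. Here $\iota$ must move whole copies of $R$ in increasing order and fix the rest of $P$. We claim that for each $n$, every answer with $N$ large enough displays some table up to $n$.

If $P$ has a top, or in case (iii), the types of $P_N$ are those of $P$ and there is nothing to prove. In case (i), a statement involves at most three copies of $R$. Color each set of at most three copies by the truth values of the statements about it, and apply Ramsey's theorem.

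In case (ii) the copies are indexed by $\nu^N$, ordered lexicographically. The \emph{scale} of two copies is the first position where their indices differ. By regularity, the truth of a statement involving exactly two copies depends only on its type in $P$ and on their scale. So the pigeonhole principle gives $n$ scales that behave in the same way. Setting the other positions to $0$ defines $\iota$. Along $\iota$, statements involving at most two copies now depend only on types in $P$.

It remains to treat the statements ``$(\beta,j)\approx\rho$'' with $\rho$ diagonal that involve three distinct copies. Fix the sort and the coordinate of $\rho$, and suppose that one such statement is true. Replace the entries of the three sequences in $\nu^n$ by even integers, preserving the order at each position. This does not change the type in $P_n$. Neither does adding $1$ to the last entry for the copy of $\rho$. So two diagonal registers with this sort and coordinate, lying in different copies, are equivalent to the same register and hence to each other. By the case of two copies, all diagonal registers with this sort and coordinate are equivalent. In any statement about them we may therefore move $\rho$ into the copy of $\beta$, and into the same copy as $\beta$ in every power they share. The resulting statement involves two copies, and its type is determined by the original type in $P$. This proves the claim.

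Strengthen a request by shrinking $U'$, $W$ and $\varepsilon$ and by increasing $n$ and $\xi$. An answer to the stronger request also answers the weaker one. It follows that, after shrinking $U$, there is a single table such that every request has an answer displaying it up to $n$. Indeed, otherwise we could rule out the finitely many tables one after another by successively stronger requests, which contradicts the claim. We do this for each component in turn.

\medskip\noindent\emph{Step 5: verification.}
The chosen tables, together with the equalities and bands of the maps $r_j$, define a regular pattern $\pi$. In it, two registers are equivalent when they are declared equivalent to a common marked register. The axioms of a pattern hold because any finitely many nodes of $P$ lie in some $P_n$. Conditions (C1) and (C2) hold for $(U,\kappa,r)$ by construction.

For (C3), let $\gamma\in P$ and let $\xi$, $\varepsilon$, $U'$, $W$ be given. Notice that $\xi<\min(\kappa,\ell)$. Corollary~\ref{prepare} gives a $\xi$-return $g$ of $r|_{U'}$ on some $U''\sub U'$. Make a request on $U''$ with a large $n$, an ordinal $\ge\xi$ and a very small tolerance. Take an answer that displays the table by means of $\iota$. Extend its return $\bar r$ to a return $(\bar r,\bar g)$ of $(r,g)|_{U''}$. Then $\bar g$ is a $\xi$-return of $r|_{U'}$, and for every index $j$ of $P_N$:
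\begin{equation}\label{eq:first}
\text{$\bar g_j=r^c_j$ if $j$ is rigid and $\zeta(r_j)\le\xi$; otherwise they are separated.}
\end{equation}

If $\gamma$ is the top of $P$, take the answering cell with the return $\bar g$. Otherwise apply (C3) to the answering cell, with the node $\iota\gamma$, the same $\xi$ and $W$, and a very small tolerance. This is allowed because $\xi<\ell(\top,\iota\gamma)\le\ell(\beta_N,\iota\gamma)$, which also gives $\kappa^c>\xi$ for large $n$. Extend the resulting return of $r^c$ to a return of $(r^c,\bar g)$. Its second part is a $\xi$-return of $r|_{U'}$.

We have $r_{\iota j}=r_j$, so (a) is clear. Property (b) follows from \eqref{eq:rigid} and \eqref{eq:through}. For (c), maps that are separated in \eqref{eq:first} stay separated, since the second tolerance is small. For maps that are equal in \eqref{eq:first}, we use \eqref{eq:through} and property (c) of the answering cell, all of whose top registers are live.

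Finally, we check that the cell obtained at $\iota\gamma$ pulls back to a $\pi$-cell at $\gamma$. A live register at a node $\le\gamma$ is equivalent to a marked register. By regularity, the latter can be taken at $\top$ or no higher than the first copy of $R$ above $\gamma$. So for large $n$ it is at $\top$ or in $P_n$, and Remark~\ref{pullback} applies.
\end{proof}

\section{Fusion}\label{sec:fusion}

Call two functions $h,h'$ from $2^\omega$ to metrizable spaces \emph{similar} if
\[
h(z_l)\to h(z)\iff h'(z_l)\to h'(z)
\]
for every sequence $(z_l)_l$ and every point $z$ of $2^\omega$. Equivalently, $h(z)\mapsto h'(z)$ is a well-defined homeomorphism from $\im h$ onto $\im h'$.

\begin{theorem}\label{canon}
For every Borel set $A\sub\Ba$ not in $\Gamma$ and all Borel functions $q_1,\dots,q_k:\Ba\to[0,1]^\omega$, one can choose a continuous $\theta:2^\omega\to\Ba$ with $\theta^{-1}(A)=C$ so that the following hold. Each $q_m\circ\theta$ has a $0$-dimensional image. As $A,q_1,\dots,q_k$ vary, only finitely many tuples $(q_1\circ\theta,\dots,q_k\circ\theta)$ occur, up to coordinatewise similarity.
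\end{theorem}

By Proposition~\ref{cells}, there is a $\pi$-cell at the top of $T$ for some regular pattern $\pi$. We build $\theta$ so that the similarity class of each $q_m\circ\theta$ depends only on $\pi$. The construction takes up the rest of this section.

\subsection{The bookkeeping}

Let $\varphi$ be given by Proposition~\ref{test}, and let $S$ be the set of finite initial segments of the plays $\varphi(z)$. By compactness, $S$ has finitely many elements of each length. We treat them by increasing length, in an order fixed once and for all.

\subsubsection*{Levels}
The pattern only gives the bands of the thresholds. To make up for this, we build a strictly increasing partial function $e$ on $\Theta+1$ that preserves bands, and we put $e(\infty)=\infty$. Initially $e$ is the identity on $K$. On an infinite band, it is at each moment defined on a bounded initial segment and has bounded range.

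Before each move we extend $e$, as little as possible, to the ordinals in $L$ and to the cap of the new state. The new values are taken above the old values in the same band, and above all the ordinals of this band that have so far occurred as values of our maps. This is possible because every final segment of an infinite band has the order type of the band.

We say that an ordinal is \emph{located} if we know that it is a given element of $K$, or if we know its band, know that it is never a value of $e$, and know for which $\xi$ it exceeds $e(\xi)$.

\subsubsection*{Slots}
The \emph{slots} of a play $p$ with node $\beta$ are the indices $j\le\beta$, together with the triples $(\xi,s,i)$ where $(\xi,s)$ is a link of $p$ and $i$ is a slot of $s$. Such a triple is \emph{ordinal} if $i$ is.

If $p'$ extends $p$ by one move, each slot of $p'$ has a \emph{source} among the slots of $p$. The slots $(\xi,p,i)$ are called \emph{new}, and their source is $i$. The others are called \emph{old}. After going back along $(\eta,s)$, the old slots are the slots $i$ of $s$, and their source is $(\eta,s,i)$. After a stay or a descent, each old slot is its own source.

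A \emph{realization} of $p$ is a tidy family $(f_i)$ on an open set $U_p$, indexed by the slots of $p$, with two properties.
\begin{itemize}
\item If $(\beta,\kappa)$ is the state of $p$, then the maps $f_j$ for $j\le\beta$ form a $\pi$-cell at $\beta$ with cap at least $e(\kappa)$.
\item For each link $(\xi,s)$, the family $(f_{(\xi,s,i)})_i$ is an $e(\xi)$-return of the realization of $s$ from which the next move of $p$ was made.
\end{itemize}

At each moment we have a finite set of realizations, the \emph{front}. Two slots of the front \emph{agree} if they carry the same map in the same realization, or if they carry the same constant. We make sure that slots that do not agree are separated. To each slot we attach an open set $V(i)\sub\YY$ containing the closure of its range. Slots that agree receive the same set, and the others receive sets with disjoint closures. These sets only shrink with time, and the set of a slot is contained in that of its source.

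\subsubsection*{The record}
A register $(\beta,j)$ is \emph{grounded} if it is equivalent to a diagonal register at a node $\le\beta$. We declare some slots \emph{visible}, and we maintain three conditions.
\begin{enumerate}
\item[(V1)] A slot that agrees with a visible slot is visible.
\item[(V2)] In a realization with node $\beta$, the index $j$ is visible if $(\beta,j)$ is grounded, and $(\beta,j)$ is live if $j$ is visible.
\item[(V3)] If $(\xi,s,i)$ is visible, then $i$ was visible in $s$. If $i$ was visible in $s$ with threshold below $e(\xi)$, then $(\xi,s,i)$ is visible.
\end{enumerate}
The \emph{record} lists the visible slots and the slots that agree with each of them. It also locates the thresholds of the visible slots and the values of the ordinal slots. We shall check, step by step, that \emph{the record depends only on $\pi$}. We call a piece of information \emph{known} when it is determined by $\pi$ and the earlier records.

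The following observation locates the thresholds of grounded registers.

\begin{lemma}\label{grounded}
Let $r$ be the family of a $\pi$-cell at $\beta$, and suppose that $(\beta,j)\approx(\gamma,(\gamma,m))$ with $\gamma\le\beta$. If $\zeta(r_j)\notin K$, then $m\le k$ and $\zeta(r_j)$ is the value of $r_{(\gamma,k+m)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:A} and (C2) we have $r_j=r_{(\gamma,m)}$. This map is not constant, so $m\le k$. If $\gamma=\beta$ we use (C1). Otherwise, by (b) and (C1), in every cell given by (C3) the map $r^*_{(\gamma,k+m)}$ has the value $\zeta(r_j)$. By (a), this value is arbitrarily close to that of $r_{(\gamma,k+m)}$.
\end{proof}

\subsection{The moves}

We start with the cell at the top, and we declare the grounded indices visible. Its ordinal values are located by (C1) and the rule for extending $e$. So the record is known, by (C1), (C2) and Lemma~\ref{grounded}.

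In each round, we first replace the realization of each play by one restriction for each of its immediate extensions in $S$. A nonconstant uniform map is nowhere constant. So we can choose the restrictions in such a way that the copies of each nonconstant map are separated. Visibility is copied, and the record is known. We then perform the moves one at a time. A stay changes nothing.

Consider a descent or a move back from $p$, with set $L$ and realization $(f_i)_i$. Let $\xi^*=\max e(L)$, with $\xi^*=0$ if $L$ is empty. We apply Corollary~\ref{prepare} once for each $\xi\in L$ and shrink to a basic set $U'\sub U_p$. This gives $e(\xi)$-returns $g^\xi$ of $f$ on $U'$ that form a tidy family together with $f$. They satisfy
\begin{equation}\label{eq:g}
g^\xi_i=f_{i'}\iff f_i=f_{i'}\text{ and }\zeta(f_i)\le e(\xi).
\end{equation}
The new slots $(\xi,p,i)$ will carry a $\xi^*$-return $(\bar g^\xi_i)$ of the family $(g^\xi_i)$. Each $\bar g^\xi$ is then an $e(\xi)$-return of $f$, as required.

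The old slots will take values within $\varepsilon$ of the range of their source on $U'$. We choose $\varepsilon$ so small that the closures of their ranges stay inside the set $V$ of their source, and that $3\varepsilon$ is less than the distance between any two separated maps among the $f_i$ and $g^\xi_i$ on $U'$. We are also given a $\TT_1$-open set $W_p\supseteq U_p$, and the new realization will lie inside it.

\subsubsection*{Descending}
Let the descent go from $\beta$ to $\gamma$. We have $\xi^*<\min(\kappa,\ell(\beta,\gamma))$ for the cap $\kappa$ of the current cell, because $e$ is strictly increasing and fixes $K$. Apply (C3) with $\xi^*$, $U'$ and $W_p$, asking for a large enough cap. The resulting family $r^*$ fills the old slots. We extend the return given by (C3) to all the maps $f_i$ and $g_i^\xi$, and this fills the new slots.

First we locate the ordinal values. New ordinal slots repeat the value of their source. For small $\varepsilon$, the value of an old ordinal slot is at most that of its source, and as close to it as we wish. If the value of the source is not in $K$, the new value is therefore located in the same way. If it is in $K$, then $\chi$ tells whether the new value is equal to it or lies in the band just below. In the second case, we make it exceed all present values of $e$ in that band, and it will be below all later ones. So all ordinal values are located.

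Declare the old slot $j$ visible in two cases:
\begin{itemize}
\item $(\gamma,j)$ is grounded;
\item its source is visible, $(\beta,j)\approx(\gamma,j)$, and $\zeta(f_j)<\max(\xi^*,1)$.
\end{itemize}
Then (V2) holds. The threshold of $r^*_j$ is located by (C1) and Lemma~\ref{grounded} in the first case. In the second case it equals $\zeta(f_j)$, by (c) and Lemma~\ref{room} or because the map is constant. Notice also that
\begin{equation}\label{eq:up}
\text{if $j$ is visible and $(\beta,j)\approx(\gamma,j)$, then its source is visible.}
\end{equation}

By (C2), we know which old slots agree with a visible old slot. Two old slots that agree have equal sources, by the choice of $\varepsilon$. It follows that they are both visible or both invisible.

An old slot $j$ is separated from a new slot $(\xi,p,i)$ unless $g^\xi_i=f_j$. Suppose that $j$ or $i$ is visible. Then by (V2), (c) and \eqref{eq:g},
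\begin{equation}\label{eq:descend}
\text{$j$ and $(\xi,p,i)$ agree}\iff f_i=f_j,\ \ \zeta(f_i)\le e(\xi)\ \text{ and }\ (\beta,j)\approx(\gamma,j).
\end{equation}
By \eqref{eq:up} and (V1), the right-hand side can only hold when $i$ is visible. So its truth is known. If it holds and $\zeta(f_i)<\xi^*$, then $j$ is visible.

Lastly, suppose that the source of an old slot $j$ is constant, and that $j$ or its source is visible. By (c), $j$ carries the same constant exactly when $(\beta,j)\approx(\gamma,j)$. In that case both are visible.

\subsubsection*{Going back}
Let the move go back along $(\eta,s)$, and let $(h_a)_a$ be the realization of $s$ used for this link. Write $\bar h_a=f_{(\eta,s,a)}$. The family $\bar h$ is an $e(\eta)$-return of $h$, and $W_p\cap\cl_{\xi^*}U'$ is a $\TT_{e(\eta)}$-neighborhood of each point of $U'$. So this set contains an open set $O\sub U_s$ on which each $h_a$ is within $\varepsilon$ of $\bar h_a(U')$. We apply Lemma~\ref{split} at level $\xi^*$ to the families $(g^\xi_i)$ on $U'$ and $(h_a)$ on $O$. The resulting return fills the new slots, and the restriction of $h$ fills the old slots.

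Old slots keep the visibility they had in $s$. So (V2) holds, (V3) holds for the old links, and the part of the record that concerns only old slots is known.

An old slot $a$ is separated from a new slot $(\xi,p,i)$ unless $g^\xi_i=\bar h_a$. By Lemma~\ref{split}, they are also separated if $\zeta(h_a)>\xi^*$. If $g^\xi_i=\bar h_a$ and $\zeta(h_a)\le\xi^*<e(\eta)$, then Lemma~\ref{room} gives $\bar g^\xi_i=h_a$. Thus
\begin{equation}\label{eq:back}
\text{$a$ and $(\xi,p,i)$ agree}\iff f_i=\bar h_a,\ \ \zeta(f_i)\le e(\xi)\ \text{ and }\ \zeta(h_a)\le\xi^*.
\end{equation}
When the right-hand side holds, (V1) and (V3) show that $a$ is visible if and only if $i$ is. So its truth is known whenever $a$ or $i$ is visible.

Lastly, if $h_a$ is constant, then its source is the same constant and has the same visibility by (V3).

\subsubsection*{Completing a move}
In both cases, declare a new slot $(\xi,p,i)$ visible in two situations:
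\begin{itemize}
\item it agrees with a visible old slot;
\item $i$ is visible, $\zeta(f_i)\le e(\xi)$ and $\zeta(f_i)<\xi^*$.
\end{itemize}
By the remarks following \eqref{eq:descend} and \eqref{eq:back}, the set of these slots is known, (V3) holds, and an old slot that agrees with a visible new slot is visible. The threshold of a visible new slot is located. In the first situation it is that of a visible old slot, and in the second it is $\zeta(f_i)$ by Lemma~\ref{room}.

Two new slots agree exactly when the corresponding maps $g^\xi_i$ are equal. If one of them is visible, then this is known by \eqref{eq:g}, and it implies that the other one is visible too. A new slot with a constant source carries the same constant and has the same visibility.

It remains to compare with the other realizations of the front. The only map of another realization that can take values in the set $V$ of a source is a constant equal to that source. We shrink the new realization until it is tidy and its nonconstant maps are separated from these finitely many constants. A slot then agrees with a slot of another realization exactly when it carries the same constant as its source and the source agrees with that slot. We saw in each case that this is known when the slot or its source is visible, and that it then makes both visible. So (V1) holds and the new record is known. We choose new sets $V$ inside the previous ones and go on to the next move.

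\subsection{The limit}

At the end of round $n$, the front consists of one realization for each $p\in S$ of length $n$. We shrink these realizations so that all the sets $V$ have diameter at most $2^{-n}$. We also arrange that each $U_p$ has diameter at most $2^{-n}$ in a complete metric on $\XX$, and that its closure lies inside the set it replaces. Finally we choose $\TT_1$-clopen sets $W_p\supseteq U_p$ of diameter at most $2^{-n}$ in the usual metric of $\Ba$, decreasing along $S$.

\begin{proof}[Proof of Theorem~\ref{canon}]
Let $\theta(z)$ be the point of $\bigcap_nW_{\varphi(z)|n}$. Then $\theta$ is continuous. For each $z$, fix a chain $(p^z_t)_t$ as in Proposition~\ref{test}; this choice does not depend on $A$ or on the $q_m$. When $p'$ refines $s$, the closure of $U_{p'}$ lies in $U_s$. So $\bigcap_tU_{p^z_t}$ is a single point, which must be $\theta(z)$. As a cell at $\beta$ lies in $A^{\lab\beta}$, we get $\theta^{-1}(A)=C$.

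Fix $m\le k$. Let $\beta$ be the node of the chain of $z$. In the realization of $p^z_t$, the slot $(\beta,m)$ carries $q_m$ and is visible. Its set $V$ contains $q_m(\theta(z))$. For each $n$, take the first $t$ such that $p^z_t$ has length at least $n$, and follow the sources of this slot back to a slot $i_n(z)$ of $\varphi(z)|n$. The slot $i_n(z)$ depends only on $z$, $m$ and $n$. Writing $V_n$ for the sets at the end of round $n$, we have
\[
q_m(\theta(z))\in V_n(i_n(z))\qquad\text{for all }n.
\]
The finitely many distinct sets $V_n$ are open, small and have disjoint closures. So the image of $q_m\circ\theta$ is $0$-dimensional. For the same reason, $q_m(\theta(z_l))\to q_m(\theta(z))$ if and only if the following holds: whenever $n$ is the length of some $p^z_t$, the slot $i_n(z_l)$ agrees with $i_n(z)$ for all large $l$. For such $n$ the slot $i_n(z)$ is visible, so this condition can be read from the record. Hence the similarity class of $q_m\circ\theta$ depends only on $\pi$, and there are finitely many regular patterns.
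\end{proof}

\section{Finite bases}\label{sec:bases}

\begin{proof}[Proof of Theorem~\ref{intro2}]
First let $\Gamma$ be non-self-dual. Given $f:X\to Y$ and $A$, view $X$ and $Y$ as subspaces of $[0,1]^\omega$. Take a continuous $h:\Ba\to X$ such that $h^{-1}(A)\notin\Gamma$. Apply Theorem~\ref{canon} to $h^{-1}(A)$, with $q_1=h$ and $q_2=f\circ h$. The set $M=h(\theta(2^\omega))$ is compact and $0$-dimensional. Its subset $A\cap M$ is not in $\Gamma$, because it pulls back to $C$.

Suppose that $f',A'$ yield $h',\theta',M'$ and a similar pair of functions. Then
\[
h(\theta(z))\mapsto h'(\theta'(z))\qquad\text{and}\qquad f(h(\theta(z)))\mapsto f'(h'(\theta'(z)))
\]
define homeomorphisms $\sigma:M\to M'$ and $\tau:f(M)\to f'(M')$. They satisfy $\tau\circ f=f'\circ\sigma$ on $M$, and $\sigma^{-1}(A')=A\cap M$. So it suffices to list one pair $(f|_M,A\cap M)$ for each of the finitely many similarity classes that occur.

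A self-dual class has the form $\Gamma_0\cap\check\Gamma_0$, and for it we take the union of the lists for $\Gamma_0$ and $\check\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro1} and Corollary~\ref{intro3}]
Let $\mathcal F$ be the class of Borel functions that pull some $\bS_\xi$ set back to a set not in $\Gamma$. Relatively $\bS_\xi$ subsets of a subspace extend to $\bS_\xi$ sets, so $\mathcal F$ is upward closed among Borel functions.

Let $f\in\mathcal F$, as witnessed by $B$, and apply Theorem~\ref{intro2} to $A=f^{-1}(B)$. We obtain $i$ and a pair $(\sigma,\tau)$ that embeds $g_i$ in $f$, with $C_i=\sigma^{-1}(A)=g_i^{-1}(\tau^{-1}(B))$. Hence $g_i\in\mathcal F$. So the functions $g_i$ that belong to $\mathcal F$ form a basis. This proves the first item of the corollary, and the case $\xi=1$ is Theorem~\ref{intro1}.

For the second item, let $d$ be the largest size of a finite image among the $g_i$. Apply Theorem~\ref{intro2} to the coloring and take $M=\im\sigma$.
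\end{proof}

\section{Concluding remarks and open questions}

Our proof bounds the size of each basis by the number of regular patterns on a tree. It does not identify the minimal functions, and many patterns surely give redundant ones. Carroy and Miller \cite{CM2} obtain explicit lists for the first Baire class, and their embeddings extend to closed embeddings between the closures of the images.

\begin{question}
What is the least size of a basis for the Borel functions that are not $\Gamma$-measurable? Does Theorem~\ref{intro1} hold for the closed embeddings of \cite{CM2}?
\end{question}

We used the semilinearity of the Wadge order to obtain finite descriptions in Section~\ref{sec:terms}. Semilinearity fails for partitions into three or more pieces, although these are still better-quasi-ordered \cite{vEMS}. We expect the canonization to survive.

\begin{conjecture}
Let $c$ be a Borel function from $2^\omega$ to a finite set. Theorem~\ref{intro2} remains true when Borel sets not in $\Gamma$ are replaced by Borel functions with the same codomain as $c$ to which $c$ Wadge reduces.
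\end{conjecture}

Finally, Carroy and Pequignot \cite{CP} proved that continuous reducibility is a well-quasi-order on the continuous functions with analytic $0$-dimensional domain. This gives another family of natural classes on which to test the general question of \cite{CPV}.

\begin{question}
Does every class of such functions that is upward closed for continuous reducibility have a finite basis for embeddability?
\end{question}

\end{document}
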